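\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Reay's relaxed Tverberg conjecture holds\\ in every dimension for $k\ge Cr/\log r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Tverberg's theorem, any $(r-1)(d+1)+1$ points in $\rr^d$ can be split into $r$ parts whose convex hulls have a common point. Reay conjectured in 1979 that no smaller number of points suffices, even if only every $k$ of the hulls are required to meet. For each fixed pair $k<r$ this had been verified in finitely many dimensions only. We prove the conjecture in every dimension whenever $k\ge Cr/\log r$, and hence for almost all pairs $(r,k)$. For $k=r-1$ we prove it in every dimension for all $r\ge 17$. The extremal sets are random multiscale perturbations of the vertices of a simplex.
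\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Our subject is the number of points needed to force a partition with intersecting convex hulls. Tverberg's theorem~\cite{Tv} states that any
\[
T(d,r)=(r-1)(d+1)+1
\]
points in $\rr^d$ have a partition into $r$ parts whose convex hulls share a point. A count of dimensions shows that fewer points do not suffice. Reay~\cite{Re} asked whether points can be saved by demanding less from the partition.

\begin{definition}
For $2\le k\le r$, let $T(d,r,k)$ be the least $n$ such that every set of $n$ points in $\rr^d$ has a partition into $r$ parts, any $k$ of whose convex hulls have a common point.
\end{definition}

Clearly $T(d,r,k)\le T(d,r,r)=T(d,r)$. Reay's expected answer was that nothing can be saved.

\begin{conjecture}[Reay]\label{conj:reay}
$T(d,r,k)=T(d,r)$ for all $d\ge1$ and $2\le k\le r$.
\end{conjecture}

The conjecture follows from Helly's theorem when $k\ge d+1$, and Reay proved it in the plane. Perles and Sigron~\cite{PS} proved it when
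\begin{equation}\label{eq:PS}
d+1\le 2k-1\qquad\text{or}\qquad (d+1)(r-k)<rk,
\end{equation}
and for $(d,r,k)=(3,4,2)$ and $(5,3,2)$. Asada et al.~\cite{AC} showed that $T(d,r,k)\ge r(\frac{k-1}{k}d+1)$. They also established, for $k>\lceil r/2\rceil$ and all $d$, a colored analogue in which only colorful partitions are allowed. The surveys \cite{BK,BS} discuss the problem further.

For a fixed pair $k<r$, these results confirm Conjecture~\ref{conj:reay} in only finitely many dimensions. High dimension is also where it has been doubted. Perles expects it to fail for large $d$ already when $r=3$ and $k=2$, see~\cite{BK} and the probabilistic considerations in \cite{CK,Wh}. Our first main result shows that for most pairs $(r,k)$ the conjecture is true however large the dimension is. Logarithms are natural throughout.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that
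\[
T(d,r,k)=(r-1)(d+1)+1
\]
for every $d\ge 1$ and all $r\ge k\ge Cr/\log r$.
\end{theorem}

In particular, among the pairs $2\le k\le r\le R$, the proportion for which Reay's conjecture holds in all dimensions tends to $1$ as $R\to\infty$. The constant $C$ given by the proof is very large. Our second main result treats the first nontrivial value of $k$, with a small explicit bound on $r$.

\begin{theorem}\label{th:top}
If $r\ge 17$, then $T(d,r,r-1)=(r-1)(d+1)+1$ for every $d\ge1$.
\end{theorem}

We do not settle the whole conjecture. In particular, our results say nothing about $k=2$.

To prove these theorems one has to exhibit $(r-1)(d+1)$ points for which every partition fails. The natural candidates are the sets whose Tverberg partitions are completely understood, namely the universal sequences of P\'or~\cite{Por}. His theorem says that every long enough sequence in strong general position in $\rr^d$ has a subsequence of prescribed length with the following property. A partition of any $T(d,k)$ of its terms into $k$ parts is a Tverberg partition exactly when it is rainbow, that is, when each of the $d+1$ blocks of positions $\{(s-1)(k-1)+1,\ldots,s(k-1)+1\}$ meets all the parts.

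The same theorem shows that these candidates do not work. Color such a subsequence of length $(r-1)(d+1)$ periodically with $r$ colors. If $(d+1)(r-k)\ge rk$, then each color is used at least $T(d,k)/k$ times. The first $T(d,k)$ points carrying any $k$ given colors are then colored in a rainbow way, so any $k$ of the hulls meet. Beyond the range~\eqref{eq:PS}, an extremal set must therefore avoid the universal order.

Our sets are random perturbations of the classical example with $r-1$ points at each vertex of a simplex, which is familiar from Sierksma's conjecture (see~\cite{BS}). From the stretched sets of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN} and from~\cite{Por} we borrow the idea of separating scales so that dominant terms decide whether hulls meet. Replacing sums by maxima in this way is the usual passage to tropical convexity~\cite{DS}. The randomness makes it impossible for one partition to satisfy the resulting conditions for two suitably chosen subfamilies at once.

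Section~\ref{sec:prep} describes the point set and the conditions imposed by a common point. Theorem~\ref{th:top} is deduced in Section~\ref{sec:top}. Section~\ref{sec:array} collects four properties of a random array, and Sections~\ref{sec:first} and~\ref{sec:last} use them to prove Theorem~\ref{th:main}.

\section{Preparations for the proofs}\label{sec:prep}

Write $[t]=\{1,\ldots,t\}$ and $D=d+1$. The points will be labelled by the set $P=[D]\times[r-1]$, of size $n=(r-1)D$, and we call the labels points as well. The point $p=(i,\rho)$ belongs to the {\sl cluster} $C_i=\{i\}\times[r-1]$ and has {\sl rank} $\rho$. We write $i(p)=i$ and $\rho(p)=\rho$. The letters $i,j$ denote clusters or coordinates, and $a,b$ denote colors.

A partition into $r$ parts is a coloring $\chi:P\to[r]$. Let $Z_i$ be the set of colors absent from $C_i$ and put $z_i=|Z_i|$. As a cluster has only $r-1$ points, $z_i\ge1$.

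\begin{definition}
A point is a base point if it has the lowest rank among the points of its color in its cluster. Otherwise it is spare. The set $\beta(p)$ of blockers of $p\in C_i$ is $Z_i$ if $p$ is spare. If $p$ is a base point, then $\beta(p)$ consists of $Z_i$ and the colors of the base points of $C_i$ whose rank is higher than that of $p$.

For $K\subset[r]$, the point $p$ is $K$-active if $\chi(p)\in K$ and $\beta(p)\cap K=\emptyset$.
\end{definition}

\begin{lemma}\label{l:active}
The cluster $C_i$ has at most $z_i$ points that are $K$-active, and none if $Z_i\cap K\neq\emptyset$. Moreover, there is a bijection $\nu:C_i\to[r-1]$ with $\nu(p)\le|\beta(p)|$ for all $p\in C_i$.
\end{lemma}

\begin{proof}
There are $r-z_i$ base points in $C_i$, hence $z_i-1$ spare points. Among the base points only the highest one with a color in $K$ can be active. Also $Z_i\subset\beta(p)$ for all $p\in C_i$. This gives the first statement. For the second, number the spare points $1,\ldots,z_i-1$, and number the base points $z_i,\ldots,r-1$ in order of decreasing rank.
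\end{proof}

The construction depends on an array $E=(E(p,j):p\in P,\ j\in[D])$ of positive numbers. For a nonnegative vector $x=(x_p)_{p\in P}$ and $Q\subset P$ put
\[
M_j(x,Q)=\max_{p\in Q}\frac{x_p}{E(p,j)},\qquad M_j(x)=M_j(x,P),
\]
where the maximum over the empty set is $0$. The next lemma contains all the geometry that we need.

\begin{lemma}\label{l:reduce}
For every positive array $E$ and every $\kappa>1$ there is a configuration in $\rr^d$, labelled by $P$, with the following property. Let $\chi$ be a coloring, and let $K\subset[r]$ be a nonempty set of colors such that the convex hulls of their color classes have a common point. Then there is a nonzero vector $x\ge0$, supported on the $K$-active points, such that
\begin{equation}\label{eq:win}
M_j(x,\chi^{-1}(a))\ge M_j(x)/\kappa\qquad\text{for all } j\in[D]\text{ and }a\in K\cap Z_j .
\end{equation}
\end{lemma}

\begin{proof}
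Choose $H$ with $n^{1/H}\le\kappa$, and then $B>r(\kappa\max E/\min E)^H$. Put
\[
g(p,j)=B^{\rho(p)}E(p,j)^{-H},\qquad v_p=e_{i(p)}+\eps\sum_{j=1}^D g(p,j)e_j\in\rr^D,
\]
where $e_1,\ldots,e_D$ is the standard basis and $\eps>0$ is small. Rescale each $v_p$ so that its coordinates add up to $1$. This gives a configuration in a hyperplane of $\rr^D$, which we identify with $\rr^d$.

Suppose the hulls with colors in $K$ have a common point $u$. Then there are $\lambda_p\in[0,1]$, vanishing unless $\chi(p)\in K$, such that $u=\sum_{\chi(p)=a}\lambda_pv_p$ for every $a\in K$. In coordinate $j$ this reads
\[
u_j=\sum_{p\in C_j,\ \chi(p)=a}\lambda_p+\eps Y_a(j),\qquad\text{where } Y_a(j)=\sum_{\chi(p)=a}\lambda_p\,g(p,j).
\]
If $a\in K\cap Z_j$ and $b\in K$, then $\eps Y_a(j)=u_j\ge\eps Y_b(j)$. If this happens for arbitrarily small $\eps$, a convergent subsequence gives $\lambda\ge0$ and $u\ge0$ with $\sum_j u_j=1$ and
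\begin{align}
\sum_{p\in C_j,\ \chi(p)=a}\lambda_p&=u_j &&\text{for all } j\in[D],\ a\in K,\label{eq:lim1}\\
Y_a(j)&\ge Y_b(j) &&\text{for all } j\in[D],\ a\in K\cap Z_j,\ b\in K.\label{eq:lim2}
\end{align}
There are finitely many pairs $(\chi,K)$. So we can fix $\eps$ so small that this limit system has a solution whenever the hulls meet.

Take such a solution and put $x_p=(\lambda_pB^{\rho(p)})^{1/H}$. Then $x\ne0$ and $\lambda_p\,g(p,j)=(x_p/E(p,j))^H$. For $a\in K\cap Z_j$, inequality~\eqref{eq:lim2} gives $Y_a(j)\ge M_j(x)^H$. One of the at most $n$ terms of $Y_a(j)$ is therefore at least $M_j(x)^H/n$, which proves~\eqref{eq:win}.

Finally, let $p\in C_i$ be a point with $x_p>0$ that is not $K$-active. Then $u_i>0$, so $Z_i\cap K=\emptyset$ by~\eqref{eq:lim1}. Hence $p$ is a base point, and some color $b\in K$ has a higher base point in $C_i$. All points of color $b$ in $C_i$ have higher rank than $p$. By~\eqref{eq:lim1} one of them, $p'$, has $\lambda_{p'}\ge u_i/r\ge\lambda_p/r$. By the choice of $B$,
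\[
\frac{x_p}{E(p,j)}<\frac1\kappa\cdot\frac{x_{p'}}{E(p',j)}\le \frac{M_j(x)}{\kappa}\qquad\text{for every }j.
\]
Thus replacing $x_p$ by $0$ for all such $p$ changes no $M_j(x)$ and preserves~\eqref{eq:win}.
\end{proof}

In both theorems we choose $E$ and $\kappa$ so that, for this configuration, every coloring has $k$ classes whose hulls have no common point. That property survives small perturbations, so the points may be taken distinct and even in strong general position. It gives $T(d,r,k)>(r-1)D$, and Tverberg's theorem supplies the matching upper bound.

From now on the entries of $E$ are independent exponential random variables with mean $1$.

\section{Proof of Theorem~\ref{th:top}}\label{sec:top}

Let $p_i=(i,r-1)$ be the highest point of $C_i$. Given $I,J\subset[D]$, the {\sl cost} of a map $w:J\to I$ is $\prod_{j\in J}E(p_{w(j)},j)$. Almost surely, distinct maps on the same set $J$ have distinct costs. For nonnegative integers $c=(c_i)_{i\in I}$ with sum $|J|$, let $w_{J,c}$ be the cheapest map with $|w^{-1}(i)|=c_i$ for all $i$. It depends only on the rows $p_i$, $i\in I$, of the array. Permuting the columns shows that it is uniformly distributed over the maps with these fibre sizes.

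Consider a map $m:[D]\to[r]$, and write $I_a=m^{-1}(a)$, $J_a=[D]\setminus I_a$ and $n_a=|I_a|$. We say that the color $a$ is {\sl solvable} for $m$ if there are $c=(c_i)_{i\in I_a}$ and $f:I_a\to[r]\setminus\{a\}$ such that $f\circ w_{J_a,c}=m$ on $J_a$.

\begin{claim}\label{cl:solv}
If $r\ge17$, then with positive probability there is no $m$ with $r-1\le n_1\le\dots\le n_r$ for which both $1$ and $2$ are solvable.
\end{claim}

\begin{proof}
Fix the sizes $n_a$. There are $G=D!/\prod_a n_a!$ maps $m$ with these sizes. Fix one of them. For given $c$ and $f$, the probability that $f\circ w_{J_a,c}=m$ on $J_a$ is at most
\[
\frac{\prod_{b\ne a}n_b!}{(D-n_a)!}=\binom D{n_a}\Big/G .
\]
There are $\binom{D-1}{n_a-1}\le\binom D{n_a}$ choices for $c$ and $(r-1)^{n_a}$ for $f$. The events for $a=1$ and $a=2$ involve disjoint rows of $E$, so they are independent. Put $z=D/n_2\ge r-1$. The expected number of bad maps with the given sizes is at most
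\begin{equation}\label{eq:first}
G\prod_{a=1}^2\frac{(r-1)^{n_a}\binom D{n_a}^2}{G}\le\frac{(e^4z^6)^{n_2}}{G}.
\end{equation}

Let $D_b=n_b+\dots+n_r$. Then $G=\prod_{b=1}^{r-1}\binom{D_b}{n_b}$. In each factor $n_b\le D_b/2$ and $D_b\ge(r-b+1)D/r$. Hence $\binom{D_b}{n_b}\ge2^{n_b}$, and for $b\ge2$ also $\binom{D_b}{n_b}\ge\binom{D_b}{n_2}\ge(z(r-b+1)/r)^{n_2}$. The second bound gives
\[
G^{1/n_2}\ge \frac{z^{r-2}(r-1)!}{r^{r-2}}\ge\frac{(r-1)!}{e(r-1)^8}\,z^8\ge e^{16/3}z^8 .
\]
The last step holds because $(r-1)!/(r-1)^8$ is increasing for $r\ge17$ and exceeds $4800$ at $r=17$. So \eqref{eq:first} is at most $G^{-1/4}\le\prod_{b<r}2^{-n_b/4}$. Summing over $n_1,\ldots,n_{r-1}\ge16$ gives at most $\big(2^{-4}/(1-2^{-1/4})\big)^{r-1}<1$.
\end{proof}

Fix $E$ as in the claim and with distinct costs. Choose $\kappa>1$ so that the costs of any two distinct maps on the same set differ by a factor greater than $\kappa^D$. Take the configuration of Lemma~\ref{l:reduce}, and suppose that under a coloring $\chi$ any $r-1$ of the hulls meet. Choose $m(j)\in Z_j$ for each $j$.

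Fix a color $a$ and apply Lemma~\ref{l:reduce} with $K=[r]\setminus\{a\}$. A cluster $C_i$ with an active point has $Z_i=\{a\}$. Then $i\in I_a$, and the only active point of $C_i$ is $p_i$. In particular $n_a\ge1$, and this holds for every $a$.

By \eqref{eq:win} there is a map $w:J_a\to I_a$ such that
\[
\chi(p_{w(j)})=m(j)\qquad\text{and}\qquad \frac{x_{p_{w(j)}}}{E(p_{w(j)},j)}\ge \frac{M_j(x)}{\kappa}>0 .
\]
Let $w'$ have the same fibre sizes $c$ as $w$. Then $\prod_jx_{p_{w'(j)}}=\prod_jx_{p_{w(j)}}$, and $x_{p_{w'(j)}}/E(p_{w'(j)},j)\le M_j(x)$ for every $j$. So the cost of $w$ is at most $\kappa^D$ times that of $w'$. By the choice of $\kappa$ we have $w=w_{J_a,c}$, and so $a$ is solvable. As $m$ takes $r-1$ values on $J_a$, we also get $n_a\ge r-1$.

After renaming the colors so that $n_1\le\dots\le n_r$, this contradicts Claim~\ref{cl:solv}. \qed

\section{Four properties of the random array}\label{sec:array}

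In the rest of the paper
\[
10^5\,\frac r{\log r}\le k\le r\qquad\text{and}\qquad r\ge r_0,
\]
where $r_0$ is a sufficiently large absolute constant. The inequalities below use this without comment, and they are uniform in $D$. Theorem~\ref{th:main} will follow with $C=\max(10^5,\log r_0)$.

Put $\eta=r^{-1/200}$. With each integer $N$ such that $k/4<N\le D$ we associate the parameters
\begin{gather*}
y=\frac{rD}N,\qquad s=\lceil N/\eta^2\rceil,\qquad \omega=\eta^2N,\qquad \tau=4Ny^{-0.1},\\
\delta=\frac{y^{0.15}}D,\qquad \Lambda=y^{0.03},\qquad \mu=\frac ND\,y^{0.02},\qquad h=\max\Big(1,\frac{\omega k}{4D}\Big).
\end{gather*}
Later $N$ will be the number of clusters in play, $s$ will bound the number of active points, and $\omega$ will be the number of exceptions we can afford. Since $y\ge r$, we have
\begin{equation}\label{eq:par}
n\le yN,\qquad N\le s\le2Ny^{0.01},\qquad \omega\ge Ny^{-0.01},\qquad D/\omega\le y,
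\end{equation}
and
\begin{equation}\label{eq:min}
\min\Big(\frac ND,\frac4k\Big)\le2\sqrt{\frac{N}{Dk}}=2\sqrt{\frac r{ky}}\le y^{-0.49}.
\end{equation}

\begin{definition}
A list is a vector $t=(t_p)_{p\in P}$ of nonnegative integers with sum at most $\tau$. The point $p$ covers the coordinate $j$ in the list $t$ if $E(p,j)\le t_p\delta$.
\end{definition}

\begin{lemma}\label{l:array}
There is a positive array $E$ with the following properties for every $N$ with $k/4<N\le D$. In {\rm(B)} and {\rm(C)}, $x\ge0$ is any vector with at most $s$ nonzero entries and with sum $X>0$.
\begin{itemize}
\item[\rm(A)] Let $L\subset[D]$ with $|L|=N$, and let $m:L\to[r]$ take each value at most $4D/k$ times. Let $Q$ consist of one point from each $C_i$, $i\in L$, and let $f:Q\to[r]$. Then at most $15N$ pairs $(p,j)\in Q\times L$ satisfy $f(p)=m(j)$ and $E(p,j)\le\delta$.
\item[\rm(B)] At most $\omega$ coordinates $j$ have $M_j(x)<X/\Lambda$.
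\item[\rm(C)] If $Q\subset P$ and $\sum_{p\in Q}x_p\ge\mu X$, then more than $N$ coordinates $j$ have $M_j(x,Q)>2M_j(x,P\setminus Q)$.
\item[\rm(D)] Let $t,t'$ be lists and $f:P\to[r]$. Call a color $a$ small if $\sum_{f(p)=a}t_p\le\tau/h$. Then there are at most $\omega$ coordinates $j$ for which two distinct points of the same small color cover $j$, the first in $t$ and the second in $t'$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three standard facts.
\begin{itemize}
\item A sum of independent indicator variables with mean $\sigma$ is at least $\theta$ with probability at most $(e\sigma/\theta)^\theta$. It is at most $\sigma/2$ with probability at most $e^{-\sigma/8}$ (Chernoff's bounds, see~\cite{AS}).
\item For a fixed $x\ge0$, $x\ne0$, the variable $1/M_j(x)$ is exponential with rate $\sum_px_p$.
\item For real $\theta>0$, at most $(e(1+\ell/\theta))^\theta$ vectors of $\ell$ nonnegative integers have sum at most $\theta$. By~\eqref{eq:par}, for $\ell=n$ and $\theta\ge N$ this is at most $y^{2\theta}$.
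\end{itemize}
Fix $N$. We bound the probability that each property fails.

\smallskip
(A) There are at most $(eD/N)^Nr^{3N}\le y^{4N}$ choices of $L,m,Q,f$. For each choice, the expected number of pairs is at most $N\min(N,4D/k)\,\delta\le Ny^{-1/3}$ by~\eqref{eq:min}. So there are $15N$ or more pairs with probability at most $y^{-5N}$. Thus (A) fails with probability at most $y^{-N}$.

\smallskip
(B) As $\sum_p\lfloor2sx_p/X\rfloor\ge s$, there is a nonnegative integer vector $x'$ with sum $s$ and $x'_p\le2sx_p/X$ for all $p$. If $M_j(x)<X/\Lambda$, then $1/M_j(x')>\Lambda/(2s)$. For fixed $x'$ this has probability $e^{-\Lambda/2}$, independently for different $j$. By~\eqref{eq:par}, (B) fails with probability at most
\[
y^{2s}\big(eDe^{-\Lambda/2}/\omega\big)^\omega\le y^{2s}e^{-\omega\Lambda/4}\le y^{4Ny^{0.01}}e^{-Ny^{0.02}/4}\le y^{-N}.
\]

\smallskip
(C) We may assume $\mu\le1$, since otherwise the statement is empty. As in (B), there is a nonnegative integer vector $x'$, supported in $Q$, with sum $s$ and $x'_p\le2sx_p/(\mu X)$. Put $x''_p=\lceil sx_p/X\rceil$ for $p\notin Q$, and $x''_p=0$ for $p\in Q$. The sum of $x''$ is at most $2s$, and
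\[
M_j(x,Q)\ge\frac{\mu X}{2s}M_j(x'),\qquad M_j(x,P\setminus Q)\le\frac XsM_j(x'').
\]
So the inequality in (C) holds whenever $\mu M_j(x')>4M_j(x'')$. For fixed $x',x''$ with disjoint supports, this is a comparison of two independent exponential variables, or is automatic if $x''=0$. It has probability at least
\[
\frac{\mu s/4}{\mu s/4+2s}\ge\frac\mu9 .
\]
The expected number of such $j$ is at least $Ny^{0.02}/9>2N$. Hence (C) fails with probability at most $y^{6s}e^{-Ny^{0.02}/72}\le y^{-N}$.

\smallskip
(D) Only the values of $f$ on the supports of the two lists matter. A list together with a coloring of its support is a nonnegative integer vector on $P\times[r]$ with sum at most $\tau$. There are at most $(e(1+nr/\tau))^\tau\le y^{3\tau}$ of these.

Fix two of them. For $p\neq p'$, the probability that $p$ covers $j$ in $t$ and $p'$ covers $j$ in $t'$ is at most $t_pt'_{p'}\delta^2$. Summing over pairs of the same small color, a given $j$ is counted in (D) with probability at most $\tau^2\delta^2/h$, independently of the other coordinates. By~\eqref{eq:min},
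\[
\frac N{Dh}\le\min\Big(\frac ND,\frac4{\eta^2k}\Big)\le y^{-0.48}.
\]
So the expected number of such $j$ is at most
\[
\frac{D\tau^2\delta^2}h=16Ny^{0.1}\,\frac N{Dh}\le16Ny^{-0.38}\le\frac{\omega}{e}\,y^{-1/3}.
\]
As $\tau\le4\omega y^{-0.09}$, (D) fails with probability at most $y^{6\tau-\omega/3}\le y^{-\omega/4}$.

\smallskip
Altogether, the probability that some property fails for some $N$ is at most
\[
\sum_{N>k/4}4r^{-\eta^2N/4}\le32\,\eta^{-2}r^{-\eta^2k/16}<1 . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}, first part}\label{sec:first}

Fix $E$ as in Lemma~\ref{l:array}, and take the configuration of Lemma~\ref{l:reduce} with $\kappa=2$. Suppose, for a contradiction, that under a coloring $\chi$ any $k$ of the hulls meet. Then Lemma~\ref{l:reduce} applies to every nonempty $K$ with $|K|\le k$.

Choose $m(j)\in Z_j$ for each $j\in[D]$. A color is {\sl heavy} if $m$ takes it more than $4D/k$ times, and {\sl light} otherwise. There are fewer than $k/4$ heavy colors. Put
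\[
L=\{j\in[D]:m(j)\text{ is light}\},\qquad N=|L|.
\]
If $N\le k/4$, then $K=m([D])$ has at most $k$ elements and meets every $Z_i$. No point is then $K$-active, contrary to Lemma~\ref{l:reduce}. Hence $N>k/4$, and we use the parameters of Section~\ref{sec:array} for this $N$.

The easy way to satisfy \eqref{eq:win} in a coordinate $j$ is to have an active point $p$ of color $m(j)$ with $E(p,j)$ very small. For $j\in L$ let
\[
F_j=\{p\in P:\ i(p)\in L,\ \chi(p)=m(j),\ E(p,j)\le\delta\}.
\]
The aim of this section is to block all of $F_j$ for many coordinates $j$ at once. For $R\subset[r]$ define
\begin{align*}
U(R)&=\{j\in L:\ m(j)\in R,\text{ and }\beta(p)\cap R\ne\emptyset\text{ for every }p\in F_j\},\\
S(R)&=\sum_{i\in L,\ Z_i\cap R=\emptyset}z_i .
\end{align*}

\begin{lemma}\label{l:block}
There is a set $R\subset[r]$ with $|R|\le k/4$, $|U(R)|\ge\eta N$ and $S(R)\le s$.
\end{lemma}

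\begin{proof}
Put each color into $R$ independently with probability $q=k/(12r)$. Note that $q\ge1/\log r$. Let $\nu$ be the numbering of Lemma~\ref{l:active} on every cluster, and set $\varphi(\theta)=-\log(1-e^{-q\theta})$.

The events $m(j)\in R$ and $\beta(p)\cap R\ne\emptyset$ are increasing in $R$. The second has probability at least $1-e^{-q\nu(p)}$. By Harris's inequality~\cite{Ha}, the probability that several increasing events all occur is at least the product of their probabilities. Therefore
\[
\Pr[j\in U(R)]\ge q\exp\Big(-\sum_{p\in F_j}\varphi(\nu(p))\Big).
\]
For each $\ell\in[r-1]$, the points with $i(p)\in L$ and $\nu(p)=\ell$ form a set $Q$ as in (A). So at most $15N$ pairs $(p,j)$ have $p\in F_j$ and $\nu(p)=\ell$. As $\varphi$ is positive and decreasing,
\[
\sum_{j\in L}\sum_{p\in F_j}\varphi(\nu(p))\le15N\int_0^\infty\varphi(\theta)\,d\theta=15N\cdot\frac{\pi^2}{6q}\le\frac{25N}q .
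\]
By convexity of the exponential function,
\begin{equation}\label{eq:U}
\EE|U(R)|\ge qNe^{-25/q}=qNe^{-300r/k}\ge qNr^{-0.003}\ge3\eta N .
\end{equation}

Further, $\EE S(R)=\sum_{i\in L}z_i(1-q)^{z_i}\le N/q\le N\log r$, and $\Pr[|R|>k/4]\le(e/3)^{k/4}$. It follows that the random variable
\[
|U(R)|-\eta^2S(R)-N\cdot\mathbf 1_{\{|R|>k/4\}}
\]
has expectation at least $\eta N$. Take an $R$ for which its value is at least $\eta N$. Since $|U(R)|\le N$, this $R$ satisfies $|R|\le k/4$, $|U(R)|\ge\eta N$ and $S(R)\le N/\eta^2\le s$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}, last part}\label{sec:last}

Fix $R$ as in Lemma~\ref{l:block} and write $U=U(R)$. Let $K_0$ consist of $R$ and the heavy colors, so that $|K_0|\le k/2$. We first show that, for any subfamily containing $K_0$, a single list accounts for almost all of $U$.

\begin{lemma}\label{l:list}
Let $K_0\subset K\subset[r]$ and $|K|\le k$. Then there is a list $t$, supported on the $K$-active points, such that all but at most $\omega$ of the coordinates $j\in U$ are covered in $t$ by a point of color $m(j)$.
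\end{lemma}

\begin{proof}
Let $x$ be given by Lemma~\ref{l:reduce}, and let $X$ be its sum. Since $K$ contains $R$ and all heavy colors, a cluster $C_i$ with a $K$-active point has $i\in L$ and $Z_i\cap R=\emptyset$. By Lemma~\ref{l:active}, $x$ has at most $S(R)\le s$ nonzero entries.

Let $Q$ be the set of points of light color. If $j\notin L$, then $m(j)$ is a heavy color in $K\cap Z_j$, and \eqref{eq:win} gives $M_j(x,Q)\le2M_j(x,P\setminus Q)$. So this inequality fails for at most $N$ coordinates. By (C), $\sum_{p\in Q}x_p<\mu X$.

For $p\in Q$ put $\theta_p=2\Lambda x_p/X$. Then
\[
\sum_{p\in Q}\theta_p\le2\Lambda\mu=\frac{2Ny^{0.05}}D=\frac{\tau\delta}2 .
\]
Define $t_p=\lceil\theta_p/\delta\rceil$ if $p\in Q$ and $\theta_p>\delta$, and $t_p=0$ otherwise. As $t_p\le2\theta_p/\delta$ on $Q$, the vector $t$ is a list. It is supported on $K$-active points.

By (B), all but at most $\omega$ coordinates $j\in U$ have $M_j(x)\ge X/\Lambda$. Take such a $j$. Its color $m(j)$ is light and lies in $K\cap Z_j$. By \eqref{eq:win}, some $K$-active point $p$ of this color has $x_p/E(p,j)\ge X/(2\Lambda)$, that is, $E(p,j)\le\theta_p$.

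This point has $i(p)\in L$ and $\beta(p)\cap R=\emptyset$. Since $j\in U$, it is not in $F_j$, and so $E(p,j)>\delta$. Hence $\theta_p>\delta$ and $E(p,j)\le t_p\delta$, as required.
\end{proof}

We now apply Lemma~\ref{l:list} twice. For $K=K_0$ it gives a list $t$ and a set $U'\subset U$ of size at least $\eta N-\omega\ge\eta N/2$. Each $j\in U'$ is covered in $t$ by a point $p(j)$ of color $m(j)$.

Let $c(j)=m(i(p(j)))$. This color is absent from the cluster of $p(j)$, so it is a blocker of $p(j)$. Let $R'$ consist of the $\lfloor k/2\rfloor$ colors that occur most often as $c(j)$, and let $U''=\{j\in U':c(j)\in R'\}$. Then
\[
|U''|\ge\frac k{3r}\cdot\frac{\eta N}2\ge\frac{\eta N}{\log r}\ge4\omega .
\]

The set $K_1=K_0\cup R'$ has at most $k$ elements, and no point $p(j)$ with $j\in U''$ is $K_1$-active. Let $t'$ be the list given by Lemma~\ref{l:list} for $K_1$. At least $3\omega$ coordinates $j\in U''$ are covered in $t'$ by a $K_1$-active point $p'(j)$ of color $m(j)$. Necessarily $p'(j)\ne p(j)$.

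It remains to discard the colors that are not small in the sense of (D), applied with $f=\chi$. If $h=1$ there are none. Otherwise there are fewer than $h=\omega k/(4D)$ of them. Each color occurs as $m(j)$ for at most $4D/k$ coordinates $j\in L$, so we discard at most $\omega$ coordinates.

We are left with at least $2\omega$ coordinates, each covered in $t$ and in $t'$ by two distinct points of the same small color. This contradicts (D), and Theorem~\ref{th:main} is proved. \qed

\medskip
The order of magnitude $r/\log r$ is forced on this proof by~\eqref{eq:U}. The proportion of coordinates in which we can block all of $F_j$ is exponentially small in $r/k$, and the rest of the argument can absorb a loss of only a small power of $r$. We do not know whether, for some fixed $\alpha<1$ and all large $r$, the conjecture holds in every dimension for $k\ge r^\alpha$.

\end{document}
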